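\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ol{\overline}
\newcommand\inv{^{-1}}
\newcommand\leer{\text{---}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ot{\otimes}
\newcommand\di{\diamond}
\newcommand\tR{\times_R}
\newcommand\hit{\rightharpoonup}
\newcommand\LMod[1]{{}_{#1}\mathfrak M}
\newcommand\sw[1]{_{(#1)}}

\begin{document}
\title[Galois maps of duals and doubles]{Duals and doubles of Hopf algebroids through their Galois maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T99, 18M05}
\keywords{bialgebroid, Hopf algebroid, duality, Drinfeld double}

\begin{abstract}
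Let $H$ be a left finite $\tR$-bialgebra. We observe that one of the two Galois maps of its skew dual $H^\vee$ is the transpose of a Galois map of $H$. This reduces to a single short calculation Schauenburg's theorem that the coopposite of $H^\vee$ is Hopf whenever $H$ is, and it proves the converse as well.

We also give short proofs of his theorems on the other Hopf property of $H^\vee$ and on the Drinfeld double, with flatness in place of the second finiteness condition.
\end{abstract}
\maketitle

\section{Introduction}

The $\tR$-bialgebras of Takeuchi \cite{Tak}, also known as bialgebroids, are bialgebras over a possibly noncommutative base algebra $R$; see \cite{Boh} for a survey. A $\tR$-bialgebra has two Galois maps, and it is called Hopf if the first is bijective and anti-Hopf if the second is. The Hopf condition is due to Schauenburg \cite{Sch00}, who in the same paper constructed the skew dual $H^\vee$ and the Drinfeld double $D(H)$ of a left finite $\tR$-Hopf algebra $H$. In \cite{Sch17} he proved the following for such $H$:
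\begin{itemize}
\item $H^\vee$ is anti-Hopf.
\item If $H$ is also anti-Hopf and right finite, then $H^\vee$ is Hopf.
\item If $H$ is also anti-Hopf, then so is $D(H)$. If moreover $H$ is right finite, then $D(H)$ is Hopf.
\end{itemize}
His proof describes the module categories as weak centralizers. It constructs half-braidings on inner hom-objects, first against rigid objects and then, by colimits, against all objects.

Later treatments use formulas for the inverses of the Galois maps. Kowalzig \cite[Theorem~3.1]{Kow} found such a formula for the dual, and with it another proof of the first statement. He noted that the second then follows from the isomorphism between the two duals of $H$, which Chemla, Gavarini and Kowalzig \cite{CGK} had derived from work of Ph\`ung \cite{Phu}. Han and Schauenburg \cite[Lemma~5.2]{HS} gave formulas for a double whose two factors are both Hopf and anti-Hopf.

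We show that the Galois maps are bijective without constructing inverses or inner hom-objects. For the first statement, the Galois map in question is the transpose of a Galois map of $H$, as it is in the classical case of a finite dimensional Hopf algebra. For the second, it is a component of a half-braiding, and for the third, it is a composite of Galois maps of the two factors of the double. These last two arguments have precedents. The invertibility of the half-braiding is essentially known from \cite{Phu,CGK} and \cite[\S3.1]{HS}, where it is obtained from an explicit formula; we obtain it by exactness. The composition argument is that of Brugui\`eres, Lack and Virelizier for Hopf monads \cite[\S4]{BLV}.

Beyond the axioms of a $\tR$-bialgebra, we take from the literature only the constructions of $H^\vee$ and $D(H)$ as $\tR$-bialgebras in \cite{Sch00}. The conclusions are slightly stronger than those of \cite{Sch17}: the first statement becomes an equivalence, the second does not require $H$ to be Hopf, and right finiteness is replaced by flatness throughout.

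\section{Hopf properties of duals and doubles}
\label{sec:main}

This section contains the three theorems. The first is proved completely here. Each of the other two uses one proposition from Section~\ref{sec:can}.

Fix an algebra $R$ over a commutative ring $k$. We write $\ol r$ for $r\in R$ regarded in the opposite algebra $\ol R$, and put $R^e=R\ot\ol R$. Modules are left modules unless we say otherwise. For an $\ol R$-module $P$ and an $R$-module $N$, let $P\di N$ be their tensor product over $R$, so that
\[\ol rp\di n=p\di rn.\]
This is the tensor product of the monoidal category $\LMod{R^e}$, with $R$ acting on the first factor and $\ol R$ on the second. The symbols $\ot_R$, $\ot_{\ol R}$, $\ot_{R^e}$ denote the ordinary tensor product of a right and a left module.

Let $H$ be a $\tR$-bialgebra. It comes with an algebra map $R^e\to H$, which we omit from the notation, a counit $\varepsilon\colon H\to R$, and a comultiplication $\Delta(h)=h\sw1\di h\sw2$ satisfying
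\begin{equation}\label{eq:Delta}
  \Delta(a\ol b\,h\,c\ol d)=a\,h\sw1c\di\ol b\,h\sw2\ol d\qquad(a,b,c,d\in R).
\end{equation}
The product $V\di W$ of two $H$-modules is an $H$-module through $\Delta$. The \emph{Galois maps} of $H$ are the left $H$-linear maps
\begin{align*}
  \beta_H&\colon H\ot_{\ol R}H\to H\di H,& g\ot h&\mapsto g\sw1\di g\sw2h,\\
  \alpha_H&\colon H\ot_RH\to H\di H,& g\ot h&\mapsto g\sw1h\di g\sw2.
\end{align*}
We call $H$ \emph{Hopf} if $\beta_H$ is bijective, and \emph{anti-Hopf} if $\alpha_H$ is bijective, that is, if the coopposite of $H$ is Hopf. These definitions agree with the ones by inner hom-functors used in \cite{Sch17}; see Lemma~\ref{lem:hopf}. As in that paper, $H$ is \emph{left finite} if it is a finitely generated projective $\ol R$-module, and \emph{right finite} if it is a finitely generated projective $R$-module, in both cases under left multiplication.

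For an $\ol R$-module $P$, let $P^\vee=\Hom_{\ol R}(P,R)$. Its elements satisfy $f(\ol rp)=f(p)r$, and it is an $R$-module by $(rf)(p)=rf(p)$. If $H$ is left finite, its \emph{skew dual} \cite{Sch00} is the $\tR$-bialgebra $K=H^\vee$ with unit $\varepsilon$, counit $\xi\mapsto\xi(1)$, and the remaining structure determined by
\begin{align}
  (a\ol b\,\xi\,c\ol d)(h)&=a\,\xi(c\,h\,d\ol b),\label{eq:K1}\\
  (\xi\zeta)(h)&=\xi\bigl(\zeta(h\sw1)h\sw2\bigr),\label{eq:K2}\\
  \xi(gh)&=\xi\sw1\bigl(g\,\ol{\xi\sw2(h)}\bigr)\label{eq:K3}
\end{align}
for $\xi,\zeta\in K$ and $g,h\in H$.

We need the usual description of the dual of a tensor product. If $Q$ is an $R^e$-module, then $Q^\vee$ is a right $R$-module by $(f\cdot r)(q)=f(rq)$, and the map
\begin{equation}\label{eq:tensordual}
  Q^\vee\ot_RP^\vee\to(P\di Q)^\vee,\qquad
  f\ot\zeta\mapsto\bigl(p\di q\mapsto f(\zeta(p)q)\bigr),
\end{equation}
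is bijective for every finitely generated projective $\ol R$-module $P$. Indeed, it is natural in $P$ and bijective when $P$ is free of rank one.

\begin{Thm}\label{thm:dual}
  A left finite $\tR$-bialgebra $H$ is Hopf if and only if $K=H^\vee$ is anti-Hopf.
\end{Thm}
\begin{proof}
  Apply \eqref{eq:tensordual} twice with $P=Q=H$ as $\ol R$-modules, letting $r\in R$ act on $Q$ first by $q\mapsto rq$ and then by $q\mapsto q\ol r$. In the second case, exchanging the factors identifies $P\di Q$ with $H\ot_{\ol R}H$. By \eqref{eq:K1}, the corresponding right actions on $Q^\vee=K$ are $\xi\mapsto\xi r$ and $\xi\mapsto\ol r\xi$. We get bijections
  \begin{align*}
    \Phi&\colon K\ot_RK\to(H\di H)^\vee,&
    \Phi(\xi\ot\zeta)(g\di h)&=\xi\bigl(\zeta(g)h\bigr),\\
    \Psi&\colon K\di K\to(H\ot_{\ol R}H)^\vee,&
    \Psi(\xi\di\zeta)(g\ot h)&=\xi\bigl(g\,\ol{\zeta(h)}\bigr).
  \end{align*}
  Now
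  \begin{align*}
    \Psi(\xi\sw1\zeta\di\xi\sw2)(g\ot h)
    &=(\xi\sw1\zeta)\bigl(g\,\ol{\xi\sw2(h)}\bigr)\\
    &=\xi\sw1\bigl(\zeta(g\sw1)g\sw2\,\ol{\xi\sw2(h)}\bigr)
      &&\text{by \eqref{eq:K2}, \eqref{eq:Delta}}\\
    &=\xi\bigl(\zeta(g\sw1)g\sw2h\bigr)
      &&\text{by \eqref{eq:K3}}\\
    &=\Phi(\xi\ot\zeta)(g\sw1\di g\sw2h).
  \end{align*}
  In other words,
  \begin{equation}\label{eq:transpose}
    \Psi\circ\alpha_K=(\beta_H)^\vee\circ\Phi.
  \end{equation}
  Hence $\alpha_K$ is bijective if $\beta_H$ is. For the converse, note that in both cases the $\ol R$-module $P\di Q$ is a direct summand of some $Q^n$. So the source and target of $\beta_H$ are finitely generated projective, hence reflexive, and $\beta_H$ is bijective if its transpose is.
\end{proof}

\begin{Rem}
  Suppose that $H$ is Hopf and write $\beta_H\inv(g\di1)=g_+\ot g_-$, so that $\beta_H\inv(g\di h)=g_+\ot g_-h$. Then \eqref{eq:transpose} gives
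  \[\Phi\bigl(\alpha_K\inv(1\di\xi)\bigr)(g\di h)
    =\varepsilon\bigl(g_+\ol{\xi(g_-h)}\bigr).\]
  Up to the conventions for the dual, this is Kowalzig's formula \cite[Theorem~3.1]{Kow}.
\end{Rem}

For the other Galois map of $K$ we use the coaction of $H$ on a $K$-module $M$. It sends $m$ to the unique element $m\sw{-1}\di m\sw0\in H\di M$ such that
\begin{equation}\label{eq:coaction}
  \xi m=\xi(m\sw{-1})\,m\sw0\qquad\text{for all }\xi\in K.
\end{equation}
For each $H$-module $V$ it gives the \emph{half-braiding}
\[\sigma_{M,V}\colon M\di V\to V\di M,\qquad m\di v\mapsto m\sw{-1}v\di m\sw0.\]
We check in Section~\ref{sec:prelim} that both maps are well defined.

\begin{Thm}\label{thm:dual2}
  Let $H$ be a left finite anti-Hopf $\tR$-bialgebra which is flat as an $R$-module, for instance right finite. Then $K=H^\vee$ is Hopf.
\end{Thm}
\begin{proof}
  Let $M=K$ be the regular $K$-module, and let $V$ be $K$ with the $H$-action $(g\hit\xi)(h)=\xi(hg)$. By \eqref{eq:K1} and \eqref{eq:K3},
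  \[r\hit\xi=\xi\ol r,\qquad \ol r\hit\xi=\ol r\xi,\qquad
    g\hit\xi=\ol{\xi\sw2(g)}\,\xi\sw1.\]
  The first equation identifies $M\di V$ with $K\ot_{\ol R}K$ by $m\di\xi\mapsto\xi\ot m$, and the second identifies $V\di M$ with $K\di K$. By the third and \eqref{eq:coaction},
  \[\sigma_{M,V}(m\di\xi)=\ol{\xi\sw2(m\sw{-1})}\,\xi\sw1\di m\sw0=\xi\sw1\di\xi\sw2m.\]
  Thus $\beta_K=\sigma_{M,V}$, which is bijective by Proposition~\ref{prop:sigma}.
\end{proof}

Let $H$ be left finite and Hopf. Its \emph{Drinfeld double} $D(H)$, the $\tR$-bialgebra whose modules form the left weak center of $\LMod H$, is constructed in \cite{Sch00} on the $k$-module $H\ot_{R^e}H^\vee$; see also \cite[\S5]{HS}. We need only the following part of the construction: the maps $h\mapsto h\ot1$ and $\xi\mapsto1\ot\xi$ are homomorphisms of $\tR$-bialgebras, and $(h\ot1)(1\ot\xi)=h\ot\xi$.

\begin{Thm}\label{thm:double}
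  If a left finite $\tR$-bialgebra $H$ is both Hopf and anti-Hopf, then $D(H)$ is anti-Hopf. If $H$ is moreover flat as an $R$-module, for instance right finite, then $D(H)$ is Hopf as well.
\end{Thm}
\begin{proof}
  By Proposition~\ref{prop:product}, $D(H)$ has either of the two Hopf properties as soon as $H$ and $H^\vee$ both have it. Now $H^\vee$ is anti-Hopf by Theorem~\ref{thm:dual}, and under the flatness assumption it is Hopf by Theorem~\ref{thm:dual2}.
\end{proof}

\section{Canonical maps on module categories}
\label{sec:can}

It remains to prove the two propositions just used. We first collect some standard facts about induced and coinduced modules.

\subsection{Module-theoretic preliminaries}
\label{sec:prelim}

Since every module over a ring $A$ has a free presentation, we have the following principle.
\begin{itemize}
\item[$(*)$] A natural transformation between right exact functors on $\LMod A$ that preserve direct sums is an isomorphism if its component at $A$ is.
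\end{itemize}

For a $\tR$-bialgebra $H$, write $T_H=H\ot_{R^e}\leer$. Given an $R^e$-module $X$ and an $H$-module $V$, the $R^e$-linear map $x\di v\mapsto(1\ot x)\di v$ extends to an $H$-linear map
\begin{align*}
  \beta^H_{X,V}\colon T_H(X\di V)&\to T_H(X)\di V,\\
  h\ot(x\di v)&\mapsto(h\sw1\ot x)\di h\sw2v.
\end{align*}
The next lemma is a form of \cite[Theorem and Definition~3.5]{Sch00}. A right inner hom-functor means a right adjoint of $\leer\di V$.

\begin{Lem}\label{lem:hopf}
  The following are equivalent:
  \begin{enumerate}
  \item[(a)] $\beta_H$ is bijective.
  \item[(b)] All the maps $\beta^H_{X,V}$ are bijective.
  \item[(c)] The functor $\LMod H\to\LMod{R^e}$ preserves right inner hom-functors.
  \end{enumerate}
\end{Lem}
\begin{proof}
  The isomorphism $H\ot_{\ol R}H\cong T_H(R^e\di H)$, $g\ot h\mapsto g\ot(1\di h)$, identifies $\beta_H$ with $\beta^H_{R^e,H}$. So (a) and (b) are equivalent by $(*)$, applied in each variable.

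  Let $[V,W]_H\to[V,W]_{R^e}$ be the comparison map between the right inner hom-objects in the two categories. By adjunction, its image under $\Hom_{R^e}(X,\leer)$ is $\Hom_H(\beta^H_{X,V},W)$. So (b) and (c) are equivalent by the Yoneda lemma.
\end{proof}

Now let $H$ be left finite and $K=H^\vee$. For an $R$-module $N$, let $C(N)=\Hom_R(K,N)$ be the coinduced $K$-module, with $(\zeta f)(\xi)=f(\xi\zeta)$. Left finiteness gives a bijection
\[H\di N\to C(N),\qquad h\di n\mapsto\bigl(\xi\mapsto\xi(h)n\bigr),\]
which we treat as an identification. By \eqref{eq:K2} and \eqref{eq:K1}, the elements $\zeta$, $r$ and $\ol r$ of $K$ act on $C(N)$ by
\begin{equation}\label{eq:coinduced}
\begin{gathered}
  \zeta\cdot(h\di n)=\zeta(h\sw1)h\sw2\di n,\\
  r\cdot(h\di n)=rh\di n,\qquad \ol r\cdot(h\di n)=hr\di n.
\end{gathered}
\end{equation}
Every $K$-module $M$ has a natural $K$-linear embedding
\[M\to C(M),\qquad m\mapsto(\xi\mapsto\xi m).\]
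This is the coaction $m\mapsto m\sw{-1}\di m\sw0$ of \eqref{eq:coaction}. By \eqref{eq:coinduced} it sends $\ol rm$ to $m\sw{-1}r\di m\sw0$. Hence $\sigma_{M,V}$ is well defined, and it is natural in $M$ and $V$.

\subsection{Half-braidings and products}

\begin{Prop}\label{prop:sigma}
  Let $H$ be left finite, anti-Hopf, and flat as an $R$-module. Then $\sigma_{M,V}$ is bijective for every $H^\vee$-module $M$ and every $H$-module $V$.
\end{Prop}
\begin{proof}
  By $(*)$ we may assume $V=H$. Embedding $M$, and then the cokernel, in coinduced modules gives an exact sequence of $H^\vee$-modules
  \[0\to M\to C(N)\to C(N').\]
  The functors $\leer\di H$ and $H\di\leer$ are exact, since $H$ is flat over $R$ and projective over $\ol R$. So we may also assume $M=C(N)$.

  By \eqref{eq:coinduced}, the coaction of $C(N)$ is $h\di n\mapsto h\sw1\di(h\sw2\di n)$, and
  \[C(N)\di H\cong(H\ot_RH)\di N,\qquad(h\di n)\di g\mapsto(h\ot g)\di n.\]
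  Thus $\sigma_{C(N),H}$ is the map $(h\ot g)\di n\mapsto h\sw1g\di h\sw2\di n$. This is $\alpha_H\di N$, which is bijective.
\end{proof}

\begin{Prop}\label{prop:product}
  Let $A\to D$ and $B\to D$ be homomorphisms of $\tR$-bialgebras such that multiplication $A\ot_{R^e}B\to D$ is bijective. If $A$ and $B$ are both Hopf, or both anti-Hopf, then so is $D$.
\end{Prop}
\begin{proof}
  Multiplication identifies $T_AT_B$ with $T_D$. For an $R^e$-module $X$ and a $D$-module $V$, the composite
  \[T_AT_B(X\di V)\xrightarrow{T_A(\beta^B_{X,V})}T_A\bigl(T_B(X)\di V\bigr)
    \xrightarrow{\beta^A_{T_B(X),V}}T_AT_B(X)\di V\]
  sends $a\ot b\ot(x\di v)$ to $(a\sw1\ot b\sw1\ot x)\di a\sw2b\sw2v$. It is therefore $\beta^D_{X,V}$, and the Hopf case follows from Lemma~\ref{lem:hopf}. The anti-Hopf case is the Hopf case for the coopposites.
\end{proof}

\end{document}
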